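# A short proof of the streaming k-mismatch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford, Kociumaka and Porat solved the streaming $k$-mismatch problem in $O(k\log n\log\frac nk)$ bits and $O(\log\frac nk\,(\sqrt{k\log k}+\log^3 n))$ worst-case time per symbol. The hardest part of their proof is storing many overlapping approximate occurrences in $O(k)$ words. We replace that part by a double count, an averaging argument, and the fact that two shifts commute. The resulting proof of the full theorem assumes only standard polynomial arithmetic. It also improves the time to $O(\sqrt{k\log k}+\log\frac nk\log^3 n)$.

## 1. Introduction

A pattern $P$ of length $n$ arrives one symbol at a time, followed by a text $T$. After each text symbol we must say whether the last $n$ symbols differ from $P$ in at most $k$ positions. If they do, we must be able to list the *mismatch information*: these positions, with the two symbols at each.

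We use a word RAM with $\Theta(\log n)$-bit words and the alphabet $\{1,\dots,\sigma\}$, where $\sigma=n^{O(1)}$. The parameters $1\le k\le n$ are given, and the input does not depend on the algorithm's coins. Logarithms are taken to be at least 1. "With high probability" means with probability at least $1-n^{-\alpha}$, for any prescribed constant $\alpha$.

**Theorem 1.** *There is a streaming $k$-mismatch algorithm that uses $O(k\log n\log\frac nk)$ bits and spends*
$$O\!\left(\sqrt{k\log k}+\log\tfrac nk\,\log^3 n\right)$$
*worst-case time on each symbol of the pattern and of the text. Each answer is correct with high probability. The mismatch information of a reported occurrence is available on demand in $O(k)$ time.*

### Previous results

Porat and Porat [PP09] obtained $\tilde O(k^3)$ space and $\tilde O(k^2)$ time per symbol. Clifford et al. [CFPSS16] improved this to $\tilde O(k^2)$ space and $\tilde O(\sqrt k)$ time. Clifford, Kociumaka and Porat [CKP19] proved Theorem 1 with time $O(\log\frac nk\,(\sqrt{k\log k}+\log^3 n))$.

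To my knowledge these remain the best space and worst-case time bounds, and no simpler proof of them has appeared. Recent work uses the theorem as a black box [BK23, U26]. Golan et al. [GKKP20] improve the total running time, allowing offline preprocessing of the pattern.

### What is new

Like [PP09, CKP19], we match prefixes of $P$ of doubling lengths. When a prefix $X$ occurs at position $i$, we must remember a sketch of $T[0..i)$ until the next prefix can be tested at $i$. One sketch takes $\Theta(k)$ words, and all pending occurrences of $X$ together must fit in $O(k)$ words.

The proof in [CKP19] (I refer to the arXiv version) does this with four components:

1. an encoding by majority symbols in a hierarchy of residue classes, bounded by a discharging argument;
2. a proxy pattern and a proxy text, simulated from that encoding;
3. a second $k$-mismatch algorithm, for read-only input, which finds the occurrences again in the proxies;
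4. a three-phase buffer, which schedules this work and rebuilds the sketches.

**Section 3 replaces all four.** We keep full information about the first, the last and the closest pair of occurrences, and a short hint for each of $O(k)$ others. Any required sketch then follows from one identity. Since occurrences are never searched for a second time, the $\sqrt{k\log k}$ cost is paid once rather than for every prefix.

Two ingredients of Section 3 have precedents.

- Lemma 4 is a variant of the "few occurrences or periodicity" theorem of Charalampopoulos, Kociumaka and Wellnitz [CKW20], which sharpened [BKW19]. We give a new three-step proof of the variant we need.
- Kociumaka, Nogler and Wellnitz [KNW26] store only the cheapest piece of an alignment, and treat the case of many occurrences separately, in a communication protocol for edit distance. Our hints use the same device. Here it is combined with direct recovery of sketches.

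The remaining sections follow known ideas, credited where they appear. They are proved in full, so no result on pattern matching is assumed. The bit-optimal communication protocol that is the secondary result of [CKP19] is neither needed nor reproved.

## 2. Notation and two classical tools

As in [CKP19], fix a sufficiently large prime $q=n^{\Theta(1)}$, with $q>8\sigma^3$. Let 0 be a blank symbol, and represent $a\in\{0,\dots,\sigma\}$ by $a+3\sigma a^2\in\mathbb F_q$. The representatives of $a$ and $b$ differ by $(a-b)(1+3\sigma(a+b))$, an integer of absolute value less than $q/2$. Its residue modulo $3\sigma$ gives $a-b$, and if $a\neq b$ we then get $a+b$. Thus **a nonzero difference of two symbols determines both symbols.**

We identify a sequence $S$ over $\mathbb F_q$ with the polynomial $\sum_y S[y]x^y$. Write $S_{<u}$ for its prefix of length $u$, and $\|S\|$ for its number of nonzero entries. Sparse sequences are stored as sorted lists of their nonzero entries.

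For a string $X$ of length $m$, put
$$E_i[y]=T[i+y]-X[y]\quad(0\le y<m),$$
$$D_u[y]=X[y+u]-X[y]\quad(0\le y<m-u).$$
Position $i$ is an *occurrence* of $X$ if $\|E_i\|\le k$. In that case $E_i$ gives its mismatch information.

A *$u$-break* of a string is a pair of positions $(y,y+u)$ holding different symbols. The string $X$ has $\beta(u):=\|D_u\|$ of them. Changing one symbol affects at most two such pairs.

The definitions give, for $0\le u\le m$,
$$T_{<i+u}=T_{<i}+x^i\,(X+E_i)_{<u},\tag{1}$$
$$D_u[y]=E_{i+u}[y]-E_i[y+u].\tag{2}$$
By (2), two occurrences at distance $u\le m$ determine $D_u$ and force $\beta(u)\le2k$.

### Standard arithmetic

We use the following textbook facts [K97, §4.3.3; GG13, Chapters 8–11 and 14].

- Two length-$b$ sequences of $O(\log n)$-bit integers can be convolved in $O(b\log b)$ time and $O(b)$ words.
- For polynomials of degree $O(k)$ over $\mathbb F_q$, division, gcd and Padé approximation take $O(k\log^2n)$ time and $O(k)$ words.
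- Evaluating such a polynomial at $O(k)$ points takes $O(k\log^3 n)$ time and $O(k)$ words. (For this space bound, recompute the subproducts instead of storing their tree.)
- If such a polynomial is a product of distinct linear factors, its roots can be found with high probability in $O(k\log^3n)$ time and $O(k)$ words. This takes $O(\log n)$ Cantor–Zassenhaus splitting phases, each costing $O(k\log^2n)$.

### Sketches

Choose $g,z\in\mathbb F_q$ independently and uniformly. The *sketch* $\operatorname{sk}(f)$ of a polynomial $f$ consists of the values of $f$ and its derivative $f'$ at
$$g,\ g^2,\ \dots,\ g^{12k},\ z.$$
It takes $O(k)$ words. This is sparse interpolation [BT88], with the derivative used to recover exponents [H19] and a Karp–Rabin check [KR87]. A similar sketch is used in [CKP19].

At most $(24n^2)^2$ elements of $\mathbb F_q^*$ have order at most $24n^2$. So with high probability $g$ and $z$ are nonzero and have larger order. We assume this from now on.

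**Lemma 2.** *Each of the following takes $O(k\log^3n)$ time and $O(k)$ words, for polynomials of degree less than $2n$.*

1. *Compute $\operatorname{sk}(f)$ from $f$, if $\|f\|=O(k)$.*
2. *Add, subtract or multiply sketched polynomials, or obtain $\operatorname{sk}(f)$ from $\operatorname{sk}(x^pf)$ or $\operatorname{sk}((1-x^p)f)$, where $1\le p\le2n$.*
3. *Decode: given $\operatorname{sk}(f)$, return $f$ if $\|f\|\le6k$, and reject otherwise. For each fixed $f$, this succeeds with high probability.*

*Proof.* Part 2 follows from the sum, product and quotient rules, since neither $x^p$ nor $1-x^p$ vanishes at an evaluation point.

For $f=\sum_t e_tx^t$ we have
$$\sum_{j\ge1}f(g^j)Z^{j-1}=\sum_t\frac{e_tg^t}{1-g^tZ}.$$
The same identity holds for $xf'$, with $te_t$ in place of $e_t$. For part 1, add the fractions by divide and conquer and expand the result to $12k$ terms. Evaluate at $z$ by repeated squaring.

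For part 3, suppose $\|f\|\le6k$. The values $g^t$ are distinct, so the reduced denominator of the series is $\Lambda=\prod_{e_t\ne0}(1-g^tZ)$. Padé approximation finds $\Lambda$ from the first $12k$ terms. Multiplying the two series by $\Lambda$ gives their numerators $A$ and $A^*$. At the root $g^{-t}$ of $\Lambda$,
$$A/\Lambda'=-e_t,\qquad A^*/\Lambda'=-te_t.$$
So root finding and evaluation give every pair $(t,e_t)$.

For arbitrary $f$, run this procedure within its resource bounds. Accept only if it returns a polynomial $\tilde f$ of degree less than $2n$ with $\|\tilde f\|\le6k$ and $\tilde f(z)=f(z)$. Since $\tilde f$ is independent of $z$, a wrong polynomial is accepted with probability $O(n/q)$. ∎

### Sparse correlation

The second tool is Abrahamson's method [A87], applied to sparse sequences as in [CKP19].

**Lemma 3.** *Let $A_a,B_a:\mathbb Z\to\{-1,0,1\}$ be sequences indexed by symbols $a$, with $O(b)$ nonzero entries in total. The sums $\sum_a\sum_jA_a[j]B_a[i+j]$ for any $b$ consecutive values of $i$ can be computed in $O(b\sqrt{b\log b})$ time and $O(b)$ words.*

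*Proof.* Shift the $B_a$ so that $0\le i<b$. Sort the entries, and group the nonzero entries $A_a[j]$ by $(a,\lfloor j/b\rfloor)$. Group $(a,t)$ interacts only with $B_a$ on $[tb,(t+2)b)$, so each entry of $B_a$ meets at most two groups.

For groups of size at most $\sqrt{b\log b}$, enumerate the interacting pairs. There are $O(b\sqrt{b\log b})$ such pairs in total. Handle each of the $O(\sqrt{b/\log b})$ larger groups by one convolution of length $O(b)$. ∎

Applied to the indicator sequences of the symbols, Lemma 3 counts the matches of two strings of length $O(b)$ at $b$ consecutive alignments.

## 3. Storing occurrences in O(k) words

Throughout this section, $X$ has length $m$, and $i_1<\dots<i_r$ are occurrences of $X$ with $i_r-i_1\le m/2$. Their *gaps* are the numbers $i_j-i_{j-1}$.

**Lemma 4.** *Suppose $r>84k$, and let $d$ be the gcd of the gaps. Then $\beta(u)\le3k$ for every multiple $u$ of $d$ in $[0,i_r-i_1]$.*

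*Proof.* **Step 1: no $w\le m/2$ has $3k<\beta(w)\le12k$.** Suppose one does, and write $\beta=\beta(w)$. The occurrences $i_1$ and $i_r$ overlap in at least $w$ positions, so every $w$-break of $T[i_1..i_r+m)$ lies inside one of them. This fragment therefore has at most $2(\beta+2k)$ such breaks.

Each occurrence aligns at least $\beta-2k$ breaks of $X$ with breaks of the fragment, and an aligned pair of breaks determines the occurrence. Hence
$$r(\beta-2k)\le\beta\cdot2(\beta+2k).$$
Since $\beta<3(\beta-2k)$, this gives $r<6(\beta+2k)\le84k$, a contradiction.

**Step 2: $\beta(u-v)\le2\beta(u)+2\beta(v)$ for $0\le v\le u\le m/2$.** Take a break $(y,y+u-v)$. Walk from its first position to its second through $y+u$ if $y+u<m$, and through $y-v$ otherwise. In the second case $y\ge m-u\ge v$, so the walk stays inside $X$. One of the two moves is a $u$-break or a $v$-break. Each $u$-break or $v$-break is charged at most once in each of the two cases.

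**Step 3.** By Steps 1 and 2, the set $S=\{u\in[0,m/2]:\beta(u)\le3k\}$ is closed under nonnegative differences. By (2), it contains all the gaps and $i_r-i_1$. Euclid's algorithm shows that $d\in S$. Subtracting $d$ repeatedly from $i_r-i_1$ gives the other multiples. ∎

We next use that shifts by $u$ and by $p$ commute.

**Lemma 5.** *If $u,p\ge1$ and $u+p\le m$, then*
$$D_u[y+p]-D_u[y]=D_p[y+u]-D_p[y]\qquad(0\le y<m-u-p),\tag{3}$$
$$(1-x^p)\,X_{<u}=(1-x^u)\,X_{<p}+x^p(D_p)_{<u}-x^u(D_u)_{<p}.\tag{4}$$

*Proof.* Both sides of (3) equal $X[y+u+p]-X[y+u]-X[y+p]+X[y]$. For (4), cut $X_{<u+p}$ first at $u$ and then at $p$:
$$X_{<u}+x^u(X+D_u)_{<p}=X_{<u+p}=X_{<p}+x^p(X+D_p)_{<u}.\qquad∎$$

**Proposition 6 (the store).** *Suppose $i_1,i_2,\dots$ are inserted in order, each $i$ together with $E_i$ and $\operatorname{sk}(T_{<i})$. In $O(k)$ words we can maintain a set $C$ of candidates, containing every inserted position, such that:*

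- *$C$ is a list of at most $84k$ positions or an arithmetic progression;*
- *any two candidates are at a distance $u$ with $\beta(u)\le3k$;*
- *$\operatorname{sk}(T_{<c})$ can be computed for every $c\in C$.*

*Each insertion and each query takes $O(k\log^3n)$ time.*

*Proof.* Let $r$ be the number of insertions so far and $d$ the gcd of the gaps. Put
$$C=\begin{cases}\{i_1,\dots,i_r\}&\text{if }r\le84k,\\ \{i_1,\,i_1+d,\,i_1+2d,\dots,i_r\}&\text{otherwise.}\end{cases}$$
The distance property follows from (2) and Lemma 4.

**What is stored.** Besides $r$ and $d$, we keep:

- the first and the last occurrence, each with its $E_i$ and $\operatorname{sk}(T_{<i})$;
- the smallest gap $p$, with $D_p$ and $\operatorname{sk}(X_{<p})$;
- for $2\le j\le\min(r,84k)$, the position $i_j$ and a *hint*.

When a new smallest gap appears, we have the data of both its endpoints. Then (2) gives $D_p$, and (1) gives $\operatorname{sk}(X_{<p})$.

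To form the hint for $i_j$, let $u=i_j-i_1$ and $\gamma=i_j-i_{j-1}$, and compute $D_u$ by (2). This sequence has length at least $m/2$, so it contains $\lfloor m/(2\gamma)\rfloor\ge m/(4\gamma)$ consecutive disjoint windows of length $\gamma$. The hint is the location and the nonzero entries of the sparsest of these windows, found by one scan of the list $D_u$.

As $\|D_u\|\le2k$, the hint has at most $8k\gamma/m$ nonzero entries. The gaps sum to at most $m/2$, so **all hints together have at most $4k$ nonzero entries.** The store thus takes $O(k)$ words.

**Queries.** Let $c=i_1+u\in C$. The case $u=0$ is stored, so let $u>0$. Note that $u,p\le m/2$. It suffices to find $(D_u)_{<p}$, which has at most $3k$ nonzero entries. Indeed, (4) then gives $\operatorname{sk}(X_{<u})$, and (1) with $i=i_1$ gives $\operatorname{sk}(T_{<c})$. This takes $O(1)$ operations of Lemma 2.

Split $D_u$ into *columns* $D_u[y],D_u[y+p],D_u[y+2p],\dots$ for $0\le y<p$. By (3), the stored $D_p$ gives all differences between consecutive entries of a column, and at most $4k$ of these differences are nonzero. So each column is known up to an additive constant. We find the constant as follows.

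- If $r\le84k$, then $c$ has a hint. Its window has length at least $p$, because $p$ is the smallest gap. It therefore reveals an entry of every column.
- If $r>84k$, then $p\le m/(168k)$, so every column has at least $84k$ entries. At most $3k$ of them are nonzero. The constant is the unique one that makes a majority of the column zero.

A column with no nonzero difference and no nonzero hint entry is zero, and is never visited. The other columns consist of $O(k)$ constant runs in total. We find these runs by sorting the nonzero differences and hint entries by column, and find majorities by sorting each column's runs by value. This gives $(D_u)_{<p}$ in $O(k\log k)$ time. ∎

## 4. Patterns with a small approximate period

The shortest prefix is matched by the second-difference method of [CKP19]. Write $\nabla S=(1-x^p)S$, so that $\nabla S[y]=S[y]-S[y-p]$, with sequences extended by zeros.

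We read the text in *rounds* of $k$ symbols. A fragment $T[i..e)$ *ends in* the round $T[t..t+k)$ if $t<e\le t+k$.

**Lemma 7.** *Let $X$ have length $m\ge k$, and let $1\le p\le k$ satisfy $\beta(p)\le4k$. Given $m$, $p$ and $\nabla X$, we can list the occurrences of $X$ ending in each round, using $O(k)$ words and $O(k\sqrt{k\log k})$ time per round. For each listed $i$, the state after the round yields $E_i$ in $O(k)$ time.*

*Proof.* **Counting matches.** A *counter* started at a round boundary $s$ works on the text $V$ obtained from $T$ by blanking all positions before $s$. For each nonblank symbol $a$, let $X_a$ and $V_a$ be its indicator sequences in $X$ and $V$. The number of matches at alignment $i\in\mathbb Z$ is
$$\mu(i)=\sum_a\sum_jX_a[j]V_a[i+j],$$
which is zero for $i\le s-m$. Expanding the products shows that
$$\mu(i)=2\mu(i-p)-\mu(i-2p)-\sum_a\sum_j\nabla X_a[j]\,\nabla V_a[i-p+j].\tag{5}$$
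The sum in (5) involves only text positions below $i+m$.

The counter stores $\nabla V$ on the positions read so far, the last $2k$ symbols, and the last $2p$ values of $\mu$. A nonzero entry of $\nabla X$ or $\nabla V$ determines its two symbols, so these lists give all the $\nabla X_a$ and $\nabla V_a$. While the lists have size $O(k)$, Lemma 3 and (5) give the $k$ new values of $\mu$ in each round within the stated bounds. An alignment $i\ge s$ is an occurrence exactly when $\mu(i)\ge m-k$.

**Keeping the lists short.** Put $s_0=0$. Let $s_{j+1}$ be the first round boundary at which $T[s_j..s_{j+1})$ has more than $6k$ $p$-breaks. It then has at most $7k$. Run counter $j$ from $s_j$ to $s_{j+2}$. At most two counters are active at a time, and each stores at most $2(7k+p)$ entries of $\nabla V$.

An occurrence has at most $4k+2k$ $p$-breaks, so it cannot contain $T[s_j..s_{j+1})$. Hence an occurrence ending in $(s_{j+1},s_{j+2}]$ starts after $s_j$, and counter $j$ finds it. Counter 0 also finds those ending by $s_1$.

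**Listing mismatches.** The last $p$ symbols of $X$ can be read off $\nabla X$. Comparing them with the stored text gives the last $p$ entries of $E_i$. The other entries satisfy
$$E_i[y-p]=E_i[y]-\nabla V[i+y]+\nabla X[y]\qquad(p\le y<m).$$
Cut $E_i$ into rows of length $p$ from the right. Each row is obtained from the row to its right by merging sorted lists. After a zero row, jump to the next row affected by an entry of $\nabla V$ or $\nabla X$. The total time is $O(p+\|E_i\|+\|\nabla V\|+\|\nabla X\|)=O(k)$. ∎

## 5. Proof of Theorem 1

We may assume $|T|\le2n$. For a longer text, start a fresh copy of the text algorithm every $n$ symbols and run it for $2n$ symbols. Every length-$n$ window lies within one copy, and at most two copies are active at a time.

If $n>6k$, write $P=HQ$ with $|Q|=2k$. Otherwise let $Q=P$, and omit everything about $H$. We store $Q$ and the last $O(k)$ input symbols explicitly. We first match $H$ in $O(k\tau)$ time per round, where
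$$\tau=\sqrt{k\log k}+\log\tfrac nk\,\log^3n.$$
We then use $Q$ to remove the delay.

### Reading the pattern

Read $H$ in rounds of $k$ symbols, the last possibly shorter. For the prefix read so far, maintain its sketch by Lemma 2. Also maintain its break counts $\beta(1),\dots,\beta(k)$, by applying Lemma 3 to the new round and the last $2k$ symbols.

Let $X_0$ be the prefix at the end of the first round after which all these counts exceed $3k$. If that never happens, let $X_0=H$. In both cases $m_0:=|X_0|>3k$.

One round earlier, some $p\le k$ had $\beta(p)\le3k$, so $X_0$ has $\beta(p)\le4k$. Thus $(1-x^p)X_0$ has at most $4k+2p\le6k$ nonzero entries, and we recover it by decoding its sketch. This is the input that Lemma 7 needs.

Define $m_{\ell+1}=\min(2m_\ell,|H|)$ until $m_L=|H|$, so that $L=O(\log\frac nk)$. Put $X_\ell=H_{<m_\ell}$. Each $m_\ell$ is the end of a round, at which we save $\operatorname{sk}(X_\ell)$.

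If $L>0$, every $X_\ell$ has $\beta(u)>3k$ for all $1\le u\le k$, because its prefix $X_0$ does. By (2) and Proposition 6, we then have:

> **(∗)** Distinct occurrences of $X_\ell$ are more than $k$ apart, and so are distinct candidates in any one store for $X_\ell$.

### Reading the text

Maintain the sketch of the text up to the start of the current round. By Lemma 2, this gives $\operatorname{sk}(T_{<e})$ for any $e$ in the round in $O(k\log^3n)$ time.

For each $\ell<L$, cut the text positions into blocks of length $\lfloor m_\ell/2\rfloor$. The occurrences of $X_\ell$ starting in one block share a store, created at the first insertion.

In the round $T[t..t+k)$, first use Lemma 7 to find the occurrences of $X_0$ ending in the round. Then do the following for $\ell=0,\dots,L-1$.

1. **Insert.** By (∗), at most one occurrence $i$ of $X_\ell$ ends in this round. If there is one, we have just found it and can produce $E_i$. Compute $\operatorname{sk}(T_{<i})$ from (1) with $u=m_\ell$, and insert $i$ into its store.
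2. **Test.** For each candidate $c$ in a store for $X_\ell$ with $t<c+m_{\ell+1}\le t+k$, obtain $\operatorname{sk}(T_{<c})$ from the store. Decode the sketch of
$$x^{-c}\,(T_{<c+m_{\ell+1}}-T_{<c})-X_{\ell+1}.$$
This decides whether $c$ is an occurrence of $X_{\ell+1}$, and if so gives its sequence $E_c$.
3. **Discard.** Delete each store for $X_\ell$ whose block has no position greater than $t+k-m_{\ell+1}$.

*Correctness.* An occurrence of $X_{\ell+1}$ is also an occurrence of $X_\ell$ that ends earlier. By induction on $\ell$, it has been inserted by the time it is due to be tested, and its store still exists. Stores return the true sketch for every candidate, including candidates that are not occurrences. So step 2 finds exactly the occurrences of $X_{\ell+1}$ ending in the round.

*Cost.* The block of every existing store for $X_\ell$ meets the interval $(t-m_{\ell+1},\,t+k-m_\ell]$, whose length is at most $m_\ell+k$. So there are $O(1)$ stores for each $\ell$. By (∗), each supplies at most one candidate per round. Each $\ell$ therefore costs $O(k)$ words and $O(k\log^3n)$ time per round. With Lemma 7, the totals are $O(k\log\frac nk)$ words and $O(k\tau)$ time per round.

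### Answering without delay

We finish with standard deamortisation [CEPP11, CFPSS16]. Spread the work of each round over the next $k$ arrivals, at $O(\tau)$ time each. The work on $H$ finishes while $Q$ is being read. The result for an alignment of $H$ in the text is ready within $2k$ arrivals of its end, which is in time for the corresponding alignment of $P$. We keep each round's results until they are needed. If $L=0$, these include a copy of the $O(k)$-word state of Lemma 7.

Cut $Q$ from the right into pieces of lengths $2,2,4,8,\dots$, the leftmost possibly shorter. Compare the rightmost piece with the text directly. Every other piece has length at most $2b$ and is followed in $P$ by exactly $2b$ symbols, where $b=1,2,4,\dots$ respectively.

For such a piece, compute its Hamming distances to the text by Lemma 3 in rounds of $b$ symbols, spreading the work over the next $b$ arrivals. These distances are also ready in time. Summed over all $b=O(k)$, the cost is $O(k)$ words and $O(\sqrt{k\log k})$ time per symbol.

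Report an occurrence of $P$ when $H$ occurs at that alignment and its distance, plus the distances of the pieces, is at most $k$. On demand, list the mismatches of $H$ from $E_i$ and those of $Q$ by direct comparison. This takes $O(k)$ time.

### Error probability

Once $g$ and $z$ have large order, only decoding can fail. Until the first failure, the polynomials being decoded are determined by the input alone. An answer depends on $O(n\log n)$ decodings, so Lemma 2 and a union bound show that it is correct with high probability. Any computation that exceeds its time or space budget is stopped. This can happen only after a failure, so the resource bounds hold on every execution. ∎

**Remark.** The exact value of $n$ need not be known in advance if a polynomial upper bound is given and the end of $P$ is marked. Buffer the last $6k$ symbols and process the pattern $2k$ symbols late. The $O(1)$ rounds of work left at the marker are completed during the first $k$ text arrivals, before work on the first text round begins.
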